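\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\cF{{\mathcal F}}
\newcommand\id{{\mathbf 1}}
\newcommand\e{\mathrm{e}}
\newcommand\di{\mathrm{d}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{(A\arabic{assu})}

\title{Competing growth processes:\\ a short proof of the Poisson limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mailler, M\"orters and Senkevich proved a Poisson limit theorem for the birth times, fitnesses and sizes of the largest families in a system of competing growth processes, for bounded fitnesses in the Gumbel class. We give a short proof. Each fitness determines a deadline by which a family must be born in order to compete. The mean number of families meeting their deadline is an explicit one-dimensional integral, controlled by a single convex function. This one formula gives both the Poisson limit and the negligibility of all other families. The argument needs only a polynomial tail bound on the growth processes, in place of an exponential one. We also show that one hypothesis of the original theorem is printed in a weaker form than its proof uses, and we determine exactly when the printed form suffices.
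\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
\subsection{Motivation}

Consider a population made up of families that are founded one after another, each growing exponentially at a random rate called its fitness. Early families have more time to grow. Late families are more numerous, so some of them are fitter. Which family is the largest at a late time $t$?

The question arises for preferential attachment networks with fitness and for branching processes with selection and mutation. Dereich, Mailler and M\"orters~\cite{DMM} answered it for reinforced branching processes with fitnesses in the Weibull class. Mailler, M\"orters and Senkevich~\cite{MMS} set up a general framework and, as their main result, proved a Poisson limit theorem for the harder Gumbel class; see also the thesis~\cite{Sen}. Our aim is a short proof of that theorem.

The argument of \cite{MMS}, the only one known to us, fixes the birth rank of a family and asks how fit it has to be. Convergence is first shown in a window of birth times and fitnesses, by expanding the growth exponent in both variables. Three further estimates then exclude the families that are too old or too young, those that are not fit enough, and those that are too fit. A similar scheme is followed in~\cite{BMMU} for families founded at a constant rate.

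We fix the fitness instead, and ask how early the family has to be born. To see what is gained, let the $n$th family be born at time $\tau_n=\frac1\lambda\log n$ and have size $\e^{F_n(t-\tau_n)}$ at time $t$. Suppose that the fitness $F_n$ is the image of a standard exponential variable under an increasing concave function $g$. A family of fitness $v$ reaches size $\e^k$ by time $t$ exactly if it is born by the \emph{deadline} $t-k/v$. There are $\lfloor\e^{\lambda(t-k/v)}\rfloor$ such birth ranks. Hence
\[
\E\,\#\{n\colon F_n(t-\tau_n)\ge k\}
=\int_0^\infty\big\lfloor\e^{\lambda(t-k/g(x))}\big\rfloor\,\e^{-x}\,\di x
\le\int_0^\infty\exp\Big(\lambda t-x-\frac{\lambda k}{g(x)}\Big)\di x .
\]
The last exponent is concave in $x$, because $1/g$ is convex. Its Taylor expansion near the maximum therefore controls the whole integral, and no separate estimates are needed for old, young or very fit families. The general case follows from this calculation.

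The scaling we use is that of \cite{MMS}. We also keep two devices from that paper: normalised family sizes are replaced by their limits when a family competes, and bounded by their suprema when it does not. The Poisson approximation by Laplace functionals is classical \cite[Section~3.5]{Res}, as is the use of convexity to dominate a Laplace integral. Our contribution is the parametrisation by deadlines, which makes these elementary tools sufficient.

Section~\ref{sec:frame} states the assumptions and results. Section~\ref{sec:local} treats the families that miss their deadline by at most a constant, and Section~\ref{sec:comp} discards the others and finishes the proof. The appendix concerns the formulation of one assumption and is not used in the proof.

\subsection{Framework and principal results}\label{sec:frame}

Let $\mu$ be a probability distribution on $(0,1)$ with essential supremum one. The model consists of
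\begin{itemize}
\item i.i.d.\ fitnesses $(F_n)_{n\ge1}$ with law $\mu$, generating a $\sigma$-field $\cF$;
\item random birth times $0=\tau_1\le\tau_2\le\cdots$;
\item non-decreasing processes $(X_n(u)\colon u\ge0)$ with values in $\{0,1,\ldots\}$.
\end{itemize}
At time $t$ there are $M(t)=\max\{n\colon\tau_n\le t\}$ families, and the $n$th has size $Z_n(t)=X_n(F_n(t-\tau_n))$. We put $Z_n(t)=0$ for $t<\tau_n$. The assumptions are numbered as in~\cite{MMS}. The quantities $k_t$ and $I_\kappa(t)$ in (A2) are defined in \eqref{eq:k} below.

\begin{assu}[Birth times]
For some $\lambda>0$ we have $\tau_n=\tau_n^*+T+\varepsilon_n$, where $\tau_n^*=\frac1\lambda\log n$, the random variable $T$ is finite, and $\varepsilon_n\to0$ almost surely.
\end{assu}

\begin{assu}[Approximate independence]
There are $\gamma>0$ and i.i.d.\ processes $(Y_n)_{n\ge1}$, independent of $\cF$, for which $\Delta_n(s):=\sup_{u\ge s}\e^{-\gamma u}|X_n(u)-Y_n(u)|$ satisfies, for all $\varepsilon,\kappa>0$,
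\[
\max_{n\in I_\kappa(t)}\pr\big(\Delta_n(k_t-\kappa)\ge\varepsilon\,\big|\,\cF\big)\to0\quad\text{in probability as }t\to\infty.
\]
\end{assu}

\begin{assu}[Growth rate]
The limits $\xi_n=\lim_{u\to\infty}\e^{-\gamma u}Y_n(u)$ exist almost surely. The variable $\xi=\xi_1$ has a density $\nu$ on $[0,\infty)$, and $\E[\xi^{\lambda/\gamma}]<\infty$.
\end{assu}

\begin{assu}[Tail bound]
There are $p>\lambda/\gamma$ and $c_0>0$ such that $A_n:=\sup_{u\ge0}\e^{-\gamma u}X_n(u)$ satisfies $\pr(A_n\ge x\,|\,\cF)\le c_0x^{-p}$ for all $n\ge1$ and $x>0$.
\end{assu}

\begin{assu}[Gumbel class]
The function $m(x)=-\log\mu(x,1]$ is twice differentiable on $[0,1)$ with $m'>0$ and $m''>0$, and for some $\varkappa>0$,
\[
\lim_{x\uparrow1}\frac{m''(x)m(x)x}{m'(x)^2}=\varkappa,
\qquad
\lim_{x\uparrow1}\frac{m(x)}{m'(x)}=0 .
\]
\end{assu}

Let $g=m^{-1}\colon[0,\infty)\to[0,1)$. Throughout, $t$ is large, and $\sigma_t$ is the solution of
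\begin{equation}\label{eq:sigma}
\frac{g'(\lambda\sigma_t)}{g(\lambda\sigma_t)}=\frac1{\lambda(t-\sigma_t)},
\end{equation}
which exists and is unique by Lemma~\ref{lem:g}. Put
\begin{equation}\label{eq:k}
k_t=g(\lambda\sigma_t)\Big(t-\sigma_t+\frac{\log\sigma_t}{2\lambda}\Big),
\qquad
I_\kappa(t)=\big\{n\colon|\tau_n^*-\sigma_t|\le\kappa\sqrt{\sigma_t}\big\}.
\end{equation}
We represent the $n$th family by the point
\[
P_n=\Big(\frac{\tau_n-\sigma_t}{\sqrt{\sigma_t}},\
\frac{F_n-g(\log(n\sqrt{\sigma_t}))}{g'(\log(n\sqrt{\sigma_t}))},\ z_n\Big),
\qquad z_n=\e^{\gamma(T-k_t)}Z_n(t).
\]
Let $\Gamma_t=\sum_{n\le M(t)}\delta(P_n)$, restricted to $\mathbb X=[-\infty,\infty]\times[-\infty,\infty]\times(0,\infty]$. This is the point process studied in \cite{MMS}.

\begin{theo}[Poisson limit]\label{theo:main}
Assume {\rm(A1--5)} and let $a_2=\gamma\varkappa/2$, $a_3=\gamma/\lambda$. Then $\Gamma_t$ converges vaguely in distribution on $\mathbb X$, as $t\to\infty$, to the Poisson point process with the locally finite intensity
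\[
\di\zeta(s,f,z)=\lambda\e^{-f}\,\e^{a_2s^2-a_3f}\,\nu\big(z\e^{a_2s^2-a_3f}\big)\,\di s\,\di f\,\di z .
\]
\end{theo}

\begin{note}
This is \cite[Theorem~3]{MMS}, with two differences in the hypotheses.

First, (A4) is required there with an exponential tail, which implies our version. The additional condition $m''/(m')^2\to0$ listed there follows from (A5).

Second, (A2) is printed there with $\Delta_n(t)$ in place of $\Delta_n(k_t-\kappa)$, but is applied with $\Delta_n(t/2)$, still for $n\in I_\kappa(t)$; see \cite[Section~3.2]{MMS}. Since $k_t\sim t$, the applied form implies ours. The printed form implies ours if $\sigma_t^{3/2}=O(t)$, and for every other $\mu$ the theorem is false under the printed form; see Proposition~\ref{prop:A2}. Thus Theorem~\ref{theo:main} contains the theorem as proved in \cite{MMS} for every $\mu$, and the theorem as printed for every $\mu$ for which it is true. All three forms hold trivially if $X_n=Y_n$, as in the branching process and Chinese restaurant examples of \cite[Section~2]{MMS}.
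\end{note}

We also recover \cite[Corollary~4]{MMS}.

\begin{cor}[Limits of family characteristics]\label{cor}
Assume {\rm(A1--5)} and let $S(t)$ be the birth time of a largest family at time $t$. Then, as $t\to\infty$,
\[
\Big(\frac{S(t)-\sigma_t}{\sqrt{\sigma_t}},\ \e^{\gamma(T-k_t)}\max_nZ_n(t)\Big)\Rightarrow(U,W).
\]
Here $U$ and $W$ are independent, $U$ is centred Gaussian with variance $1/(\lambda\varkappa)$, and $W$ has the Fr\'echet law
\[
\pr(W\le z)=\exp\big(-\sqrt{2\pi\lambda/\varkappa}\;\E[\xi^{\lambda/\gamma}]\,z^{-\lambda/\gamma}\big),\qquad z>0 .
\]
\end{cor}

\section{Local convergence of point processes}\label{sec:local}

From now on we write $\sigma=\sigma_t$ and $k=k_t$.

\subsection{Preliminaries on the fitness distribution}

Since $m$ is an increasing bijection from $[0,1)$ to $[0,\infty)$, the variables $m(F_n)$ are standard exponential. We have $g'=1/m'(g)>0$ and $g''=-m''(g)/m'(g)^3<0$. So (A5) says that, as $x\to\infty$,
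\begin{equation}\label{eq:g}
g(x)\to1,\qquad xg'(x)\to0,\qquad-\frac{xg''(x)}{g'(x)}\to\varkappa .
\end{equation}

\begin{lem}\label{lem:g}
If $x\to\infty$ and $\tilde x\sim x$, then $g'(\tilde x)\sim g'(x)$. Equation \eqref{eq:sigma} has a unique solution, and as $t\to\infty$,
\[
\sigma\to\infty,\qquad\lambda t\,g'(\lambda\sigma)\to1,\qquad\sigma=o(t),\qquad k\sim t .
\]
\end{lem}

\begin{proof}
By \eqref{eq:g} the function $v\mapsto\log g'(\e^v)$ has a bounded derivative near infinity, which gives the first claim. Equation \eqref{eq:sigma} reads $t=h(\sigma)$, where
\begin{equation}\label{eq:h}
h(s)=s+\frac{g(\lambda s)}{\lambda g'(\lambda s)}
\end{equation}
is an increasing bijection of $[0,\infty)$. Hence $\sigma$ is unique and tends to infinity, and $\lambda tg'(\lambda\sigma)=\lambda\sigma g'(\lambda\sigma)+g(\lambda\sigma)\to1$. Dividing $\lambda\sigma g'(\lambda\sigma)\to0$ by this gives $\sigma/t\to0$, and then $k\sim t$.
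\end{proof}

\subsection{Deadlines}

Let $D(v)=t-k/v$ be the deadline for fitness $v$. We describe the $n$th family by the $\cF$-measurable coordinates
\[
r_n=\frac{m(F_n)-\lambda\sigma}{\lambda\sqrt\sigma},
\qquad
y_n=\lambda\big(D(F_n)-\tau_n^*\big).
\]
Thus $r_n$ is a rescaled fitness, and $y_n$ measures how far ahead of its deadline the family is born. For $r>-\sqrt\sigma$ put
\[
x(r)=\lambda(\sigma+r\sqrt\sigma),
\qquad
q_t(r)=x(r)-\tfrac12\log\sigma-\lambda t+\frac{\lambda k}{g(x(r))},
\]
and let $q_t(r)=\infty$ otherwise. As $m(F_n)=x(r_n)$, these definitions and (A1) give the exact identities
\begin{align}
m(F_n)-\log(n\sqrt\sigma)&=y_n+q_t(r_n),\label{eq:id1}\\
u_n:=F_n(t-\tau_n)&=k+F_n\big(y_n/\lambda-T-\varepsilon_n\big).\label{eq:id2}
\end{align}
In particular, if $\tau_n\le t$, then
\begin{equation}\label{eq:z}
z_n=\e^{-\gamma u_n}X_n(u_n)\,\exp\big(a_3F_ny_n+\gamma(1-F_n)T-\gamma F_n\varepsilon_n\big).
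\end{equation}

\begin{lem}\label{lem:q}
As $t\to\infty$ we have $q_t(r)\to q(r):=\lambda\varkappa r^2/2$ locally uniformly. Moreover, there is $c>0$ such that $q_t(r)\ge c(|r|-2)$ for all $r$ and all large $t$.
\end{lem}

\begin{proof}
The definition of $k$ gives $q_t(0)=0$. Together with \eqref{eq:sigma} it also gives
\[
q_t'(0)=\lambda\sqrt\sigma\Big(1-\frac{\lambda kg'(\lambda\sigma)}{g(\lambda\sigma)^2}\Big)
=-\frac{\sqrt\sigma\log\sigma}{2(t-\sigma)}\to0 .
\]
With $x=x(r)$ we have
\[
q_t''(r)=\frac{\lambda^3\sigma k\,g'(x)}{x\,g(x)^2}\Big(\frac{2xg'(x)}{g(x)}-\frac{xg''(x)}{g'(x)}\Big)>0 .
\]
Uniformly for bounded $r$ we have $x\sim\lambda\sigma$, hence $g'(x)\sim1/(\lambda t)$ by Lemma~\ref{lem:g}, and so $q_t''(r)\to\lambda\varkappa$ by \eqref{eq:g}. Taylor's theorem gives the first claim.

Let $c=q(1)/2$. For large $t$ we have $q_t\ge-c$ on $[-1,1]$ and $q_t(\pm1)\ge c$. As $q_t$ is convex and vanishes at zero, $q_t(r)\ge c|r|$ for $|r|\ge1$.
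\end{proof}

\subsection{Convergence of a simpler point process}

The next lemma is the calculation from the introduction.

\begin{lem}[Counting]\label{lem:count}
For every Borel set $B\subset\R$ and $y\in\R$,
\[
\lim_{t\to\infty}\E\,\#\{n\colon r_n\in B,\ y_n\ge y\}=\lambda\e^{-y}\int_B\e^{-q(r)}\,\di r .
\]
There is $C$ such that, for all large $t$, we have $\E\,\#\{n\colon y_n\ge y\}\le C\e^{-y}$ for all $y\in\R$.
\end{lem}

\begin{proof}
Each $r_n$ has density $\lambda\sqrt\sigma\,\e^{-x(r)}$ on $(-\sqrt\sigma,\infty)$. If $r_n=r$, then by \eqref{eq:id1} the inequality $y_n\ge y$ is equivalent to $n\le N(r):=\sigma^{-1/2}\e^{x(r)-q_t(r)-y}$. Summing over $n$, and integrating over $r\in B$ with $r>-\sqrt\sigma$, the expectation equals
\[
\int\lambda\sqrt\sigma\,\e^{-x(r)}\lfloor N(r)\rfloor\,\di r
=\lambda\e^{-y}\int\e^{-q_t(r)}\,\frac{\lfloor N(r)\rfloor}{N(r)}\,\di r .
\]
The fraction is at most one, and tends to one for fixed $r$ because $N(r)\to\infty$. Both claims follow from Lemma~\ref{lem:q} and dominated convergence.
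\end{proof}

Fix $b>0$ and call the families in $J=\{n\colon y_n\ge-b\}$ \emph{punctual}. Since $y_n\le\lambda D(F_n)$,
\begin{equation}\label{eq:fit}
n\in J\quad\text{implies}\quad F_n\ge\frac{k}{t+b/\lambda},
\end{equation}
and this lower bound tends to one. Let $\mathbb S_b=\R\times[-b,\infty)\times[0,\infty)$ and
\[
\Lambda(\di r,\di y,\di w)=\lambda\e^{-q(r)-y}\,\nu(w)\,\di r\,\di y\,\di w\qquad\text{on }\R^2\times[0,\infty).
\]
The $\xi_n$ are independent of $\cF$. So by Lemma~\ref{lem:count} the mean measure of $\sum_{n\in J}\delta(r_n,y_n,\xi_n)$ converges weakly to the finite measure $\Lambda|_{\mathbb S_b}$. Weakly convergent measures are tight, so Markov's inequality shows that
\begin{equation}\label{eq:tight}
\#J\quad\text{and}\quad\max_{n\in J}\big(|r_n|+|y_n|+\xi_n\big)\quad\text{are bounded in probability as }t\to\infty.
\end{equation}

\begin{prop}\label{prop:poi}
For every bounded continuous $\phi\colon\mathbb S_b\to[0,\infty)$,
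\[
\lim_{t\to\infty}\E\exp\Big(-\sum_{n\in J}\phi(r_n,y_n,\xi_n)\Big)=\exp\Big(-\int_{\mathbb S_b}(1-\e^{-\phi})\,\di\Lambda\Big).
\]
\end{prop}

\begin{proof}
The triples $(r_n,y_n,\xi_n)$ are independent, so the expectation is $\prod_n(1-p_n)$ with $p_n=\E[\id_{n\in J}(1-\e^{-\phi(r_n,y_n,\xi_n)})]$. Convergence of the mean measures gives $\sum_np_n\to\int_{\mathbb S_b}(1-\e^{-\phi})\,\di\Lambda$, and \eqref{eq:fit} gives $\sup_np_n\to0$.
\end{proof}

\subsection{Return to the original coordinates}

Define $\Theta(r,y,w)=\big(r,\ y+q(r),\ w\e^{a_3y}\big)$.

\begin{lem}\label{lem:approx}
As $t\to\infty$, we have $\max_{n\in J}|P_n-\Theta(r_n,y_n,\xi_n)|\to0$ in probability.
\end{lem}

\begin{proof}
We write $O_\pr$ and $o_\pr$ for bounds in probability that are uniform over $n\in J$. By \eqref{eq:tight} and Lemma~\ref{lem:q},
\[
f_n:=y_n+q_t(r_n)=y_n+q(r_n)+o_\pr(1)=O_\pr(1).
\]

\emph{Birth time.} By \eqref{eq:id1} we have $L_n:=\log(n\sqrt\sigma)=x(r_n)-f_n$, so
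\[
\tau_n^*=\sigma+r_n\sqrt\sigma+O_\pr(\log\sigma).
\]
By (A1) the first coordinate of $P_n$ is therefore $r_n+o_\pr(1)$. It also follows that $\varepsilon_n=o_\pr(1)$, and that with probability tending to one $\tau_n\le t$ for all $n\in J$.

\emph{Fitness.} As $F_n=g(L_n+f_n)$, the second coordinate of $P_n$ equals $f_n\,g'(\tilde L_n)/g'(L_n)$ for some $\tilde L_n$ between $L_n$ and $L_n+f_n$. By Lemma~\ref{lem:g} this is $f_n+o_\pr(1)$.

\emph{Size.} By \eqref{eq:fit} the last factor in \eqref{eq:z} is $\e^{a_3y_n}+o_\pr(1)$. It remains to show that $\e^{-\gamma u_n}X_n(u_n)=\xi_n+o_\pr(1)$. We have $\tau_n^*=\sigma+O_\pr(\sqrt\sigma)$, and $u_n=k+O_\pr(1)$ by \eqref{eq:id2}. So, by choosing $\kappa$ large, the event
\[
\big\{n\in I_\kappa(t)\text{ and }u_n\ge k-\kappa\text{ for all }n\in J\big\}
\]
has probability as close to one as we like for all large $t$. On this event, for $n\in J$,
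\[
|\e^{-\gamma u_n}X_n(u_n)-\xi_n|\le R_n:=\Delta_n(k-\kappa)+\sup_{u\ge k-\kappa}|\e^{-\gamma u}Y_n(u)-\xi_n| .
\]
Since $J$ is $\cF$-measurable, for every $\varepsilon>0$,
\[
\pr\big(\exists n\in J\cap I_\kappa(t)\colon R_n\ge\varepsilon\,\big|\,\cF\big)
\le\#J\,\max_{n\in I_\kappa(t)}\pr(R_n\ge\varepsilon\,|\,\cF).
\]
The right-hand side tends to zero in probability by \eqref{eq:tight}, (A2) and (A3), as the $Y_n$ are identically distributed and independent of $\cF$. By bounded convergence the unconditional probability tends to zero as well.
\end{proof}

\section{Compactification and completion of the proofs}\label{sec:comp}

\subsection{Contribution of late families}

\begin{lem}[Negligibility of late families]\label{lem:late}
For every $\varepsilon>0$,
\[
\lim_{b\to\infty}\limsup_{t\to\infty}\pr\big(\exists n\colon y_n<-b,\ z_n\ge\varepsilon\big)=0 .
\]
\end{lem}

\begin{proof}
Choose $\theta<1$ with $\alpha:=p\,\theta a_3>1$, and let $H=\exp(\gamma|T|+\gamma\sup_n|\varepsilon_n|)$, which is almost surely finite. If $\tau_n\le t$ and $y_n<0$, then
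\[
z_n\le HA_n\cdot
\begin{cases}
\e^{\theta a_3y_n}&\text{if }F_n>\theta,\\
\e^{\gamma(\theta t-k)}\,n^{-\theta a_3}&\text{if }F_n\le\theta.
\end{cases}
\]
The first line follows from \eqref{eq:z}, and the second from $Z_n(t)\le A_n\e^{\gamma\theta(t-\tau_n)}$ and (A1). The factor multiplying $HA_n$ is $\cF$-measurable. By a union bound and (A4), for every $K>0$ the probability in the lemma is thus at most
\[
\pr(H>K)+c_0\Big(\frac K\varepsilon\Big)^p\Big(\E\sum_{n\colon y_n<-b}\e^{\alpha y_n}+\e^{p\gamma(\theta t-k)}\sum_{n\ge1}n^{-\alpha}\Big).
\]
The last term vanishes as $t\to\infty$, because $k\sim t$. Writing $\e^{\alpha y_n}=\int_{-\infty}^{y_n}\alpha\e^{\alpha y}\,\di y$ and using Lemma~\ref{lem:count}, we get
\[
\E\sum_{n\colon y_n<-b}\e^{\alpha y_n}
\le\int_{-\infty}^{-b}\alpha\e^{\alpha y}\,\E\,\#\{n\colon y_n\ge y\}\,\di y
\le\frac{C\alpha}{\alpha-1}\,\e^{-(\alpha-1)b}.
\]
Now let $t$, $b$ and $K$ tend to infinity, in this order.
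\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Substituting $s=r$, $f=y+q(r)$ and $z=w\e^{a_3y}=w\e^{a_3f-a_2s^2}$ shows that $\zeta$ is the image of $\Lambda$ under $\Theta$. Integrating $\Lambda$ over $y$ first gives, for Borel sets $B\subset\R$ and $z>0$,
\begin{equation}\label{eq:marg}
\zeta\big(B\times\R\times[z,\infty)\big)=\lambda\,\E[\xi^{\lambda/\gamma}]\,z^{-\lambda/\gamma}\int_B\e^{-q(r)}\,\di r .
\end{equation}
Hence $\zeta$ is locally finite on $\mathbb X$. By the Laplace functional criterion \cite[Propositions~3.6 and~3.19]{Res}, the theorem is equivalent to
\begin{equation}\label{eq:goal}
\E\exp\Big(-\int\psi\,\di\Gamma_t\Big)\to\exp\Big(-\int(1-\e^{-\psi})\,\di\zeta\Big)
\end{equation}
for all continuous $\psi\colon\mathbb X\to[0,\infty)$ with compact support.

Such a $\psi$ vanishes on $\{z<\varepsilon\}$ for some $\varepsilon>0$. Extended by zero to $z=0$, it is continuous on a compact space, and therefore bounded and uniformly continuous on $\R^2\times[0,\infty)$. Also $\int\psi\,\di\Gamma_t=\sum_{n\ge1}\psi(P_n)$. For fixed $b$, Lemma~\ref{lem:approx} and \eqref{eq:tight} give
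\[
\sum_{n\in J}\psi(P_n)-\sum_{n\in J}\psi\big(\Theta(r_n,y_n,\xi_n)\big)\to0\quad\text{in probability}.
\]
The terms with $n\notin J$ all vanish outside the event in Lemma~\ref{lem:late}. So Proposition~\ref{prop:poi}, applied to $\phi=\psi\circ\Theta$, yields
\begin{multline*}
\limsup_{t\to\infty}\Big|\E\exp\Big(-\int\psi\,\di\Gamma_t\Big)-\exp\Big(-\int_{\mathbb S_b}(1-\e^{-\psi\circ\Theta})\,\di\Lambda\Big)\Big|\\
\le\limsup_{t\to\infty}\pr\big(\exists n\colon y_n<-b,\ z_n\ge\varepsilon\big).
\end{multline*}
As $b\to\infty$, the right-hand side tends to zero, and the integral over $\mathbb S_b$ increases to $\int(1-\e^{-\psi})\,\di\zeta$. This proves \eqref{eq:goal}.\qed

\begin{note}
The density $\nu$ serves only to write down $\zeta$. For any law of $\xi$ with $\E[\xi^{\lambda/\gamma}]<\infty$, the same proof gives the Poisson limit whose intensity is the image of $\lambda\e^{-q(r)-y}\,\di r\,\di y\,\pr(\xi\in\di w)$ under $\Theta$, restricted to $\mathbb X$.
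\end{note}

\subsection{Proof of Corollary~\ref{cor}}

By \eqref{eq:marg}, the $(s,z)$-marginal of $\zeta$ is the product of the law of $U$ and the diffuse measure giving mass $-\log\pr(W\le z)$ to $[z,\infty)$. Hence the limiting Poisson process almost surely has a unique atom with largest third coordinate, and the first and third coordinates of this atom are distributed as $(U,W)$.

Under vague convergence of point measures, the atoms in a compact set converge, provided its boundary carries no limiting atom \cite[Proposition~3.13]{Res}. The sets $\{z\ge\varepsilon\}$ are compact in $\mathbb X$. So selecting the atom with largest third coordinate is almost surely continuous at the limit, and the continuous mapping theorem applies.\qed

\section{Appendix: the time argument in Assumption (A2)}

Write (A2$^\circ$) for (A2) with $\Delta_n(t)$ in place of $\Delta_n(k_t-\kappa)$, which is the form printed in \cite{MMS}. It constrains $X_n(u)$ for $u\ge t$, whereas $Z_n(t)$ depends on $X_n$ at the earlier time $F_n(t-\tau_n)$.

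\begin{prop}\label{prop:A2}
Fix $\lambda,\gamma>0$ and a distribution $\mu$ satisfying {\rm(A5)}.
\begin{enumerate}
\item[(i)] If $\sigma_t^{3/2}=O(t)$, then {\rm(A2$^\circ$)} implies {\rm(A2)}.
\item[(ii)] Otherwise there is a model satisfying {\rm(A1)}, {\rm(A2$^\circ$)}, {\rm(A3)} and $A_n\le2$ for all $n$, for which the conclusion of Theorem~\ref{theo:main} fails.
\end{enumerate}
\end{prop}

For example, $m(x)=(1-x)^{-\varrho}-1$ has $\sigma_t$ of order $t^{\varrho/(\varrho+1)}$. It falls under (i) for $0<\varrho\le2$ and under (ii) for $\varrho>2$.

\begin{proof}
The function $h$ in \eqref{eq:h} has $h'(s)=2-(gg''/(g')^2)(\lambda s)$, so \eqref{eq:g} gives $sh'(s)/h(s)\to\varkappa$. By the mean value theorem, $|\log(t'/t)|$ and $|\log(\sigma_{t'}/\sigma_t)|$ are therefore within constant factors of each other for large $t,t'$. In particular,
\begin{equation}\label{eq:window}
\sigma_{t'}-\sigma_t=O(\sqrt{\sigma_t})\quad\Longleftrightarrow\quad t'-t=O(t/\sqrt{\sigma_t}).
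\end{equation}

(i) As $\lambda tg'(\lambda\sigma_t)\to1$, the hypothesis gives $g'(x)=O(x^{-3/2})$, and hence $1-g(x)=O(x^{-1/2})$. For large $t$ we thus have
\[
0\le t-k_t\le t\big(1-g(\lambda\sigma_t)\big)+\sigma_t=O(t/\sqrt{\sigma_t}).
\]
Let $t'=k_t-\kappa$. By \eqref{eq:window} there is $\kappa'$ with $I_\kappa(t)\subset I_{\kappa'}(t')$ for all large $t$. Now apply (A2$^\circ$) with $t'$ and $\kappa'$.

(ii) Choose $t_j\uparrow\infty$ such that $\sigma_{t_j}^{3/2}/t_j\to\infty$ and the sets $I_1(t_j)$ are disjoint. Let $\tau_n=\tau_n^*$ and $Y_n(u)=\lfloor\xi_n\e^{\gamma u}\rfloor$, where the $\xi_n$ are i.i.d., uniform on $[1,2]$ and independent of $\cF$. Put
\[
X_n(u)=Y_n(u)\,\id\{u\ge t_j-\sigma_{t_j}/2\}\quad\text{for }n\in I_1(t_j),
\]
and $X_n=Y_n$ for all other $n$. Then (A1) and (A3) hold, and $A_n\le2$.

Fix $\kappa$. If $t$ is large and $n\in I_\kappa(t)\cap I_1(t_j)$, then $j$ is large and $\sigma_t-\sigma_{t_j}=O(\sqrt{\sigma_{t_j}})$. By \eqref{eq:window},
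\[
t-t_j=O(t_j/\sqrt{\sigma_{t_j}})=o(\sigma_{t_j}),
\]
so $\Delta_n(t)=0$. Hence (A2$^\circ$) holds.

On the other hand, for large $j$ and $n\in I_1(t_j)$ we have
\[
F_n(t_j-\tau_n)\le t_j-\sigma_{t_j}+\sqrt{\sigma_{t_j}}<t_j-\sigma_{t_j}/2,
\]
so $Z_n(t_j)=0$. Thus $\Gamma_{t_j}$ has no atom in the open set $(-1,1)\times\R\times(0,\infty]$, which has positive $\zeta$-measure.
\end{proof}

\end{document}
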